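\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rad}{\operatorname{rad}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Optimal double loops and divisors]{Wong, Coppersmith and Landau: Optimal Double Loops and the Distribution of Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C12, Secondary 11H31, 11N25}
\thanks{Key Words and Phrases: Double-loop networks, Circulant graphs, Lattice coverings, Divisors in residue classes}

\begin{abstract}
Let $D(n)$ be the least diameter of a circulant graph on $n$ vertices with steps $\pm1,\pm s$. The integer $n$ is called optimal if $D(n)$ equals the lower bound obtained by counting lattice points. It is an old problem in the theory of interconnection networks to classify the optimal integers. We give a necessary and sufficient condition, in terms of the divisors of six numbers of size $O(\sqrt n)$. We deduce that almost every integer is optimal, and that the number of exceptions up to $x$ is asymptotic to $cx/\sqrt{\log x}$, with an explicit constant $c\approx0.0327$. Almost all the exceptions come from a single obstruction modulo $12$.
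\end{abstract}
\maketitle

\section{Introduction}

The (undirected) double loop $G(n,s)$ is the graph with vertex set $\ZZ/n\ZZ$ in which $i$ is joined to $i\pm1$ and to $i\pm s$. We write
$$D(n)=\min_s\ \operatorname{diam}G(n,s).$$
A vertex at distance at most $d$ from $0$ has the form $i+sj$ with $|i|+|j|\le d$, and there are $2d^2+2d+1$ such pairs $(i,j)$. Hence $D(n)\ge k$, where $k=k(n)$ is defined, here and throughout, by
\begin{equation}\label{defk}
2k^2-2k+1<n\le 2k^2+2k+1 .
\end{equation}
The integer $n\ge2$ is said to be \emph{optimal} if $D(n)=k$. For instance $11$ and $13$ are optimal, whereas $12$ is not.

The problem of minimizing the diameter of such networks goes back to Wong and Coppersmith~\cite{WC} in 1974. If both steps may be chosen freely, then the bound $k$ can always be attained (Boesch and Wang~\cite{BW}, Yebra et al.~\cite{YFMA}). When one step has to be $1$ the arithmetic of $n$ comes into play. Du, Hsu, Li and Xu~\cite{DHLX} found infinite families of optimal and of non-optimal integers, the best known non-optimal ones being $2k^2+2k$ with $k\ge2$. The problem of classifying the optimal $n$ is discussed there and in the surveys of Bermond, Comellas and Hsu~\cite{BCH} and Monakhova~\cite{Mo}. Many more families were constructed by Tzvieli~\cite{Tz}, who conjectured that $D(n)\le k+1$, and by Chen, Meng and Xiao~\cite{CMX}. The work closest to ours is that of Bermond and Tzvieli~\cite{BT}. They obtained families of positive density, showing in particular that $n$ is optimal if it is coprime to $k$ or to $k+1$. Conditions of this kind fail for a positive proportion of the integers, and to our knowledge the density of the optimal integers has not been determined before.

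Our first result describes $D(n)$ in terms of factorizations.

\begin{theorem}\label{crit}
Let $n\ge2$ and $d\ge1$. Then $D(n)\le d$ if and only if one of the following two conditions is satisfied.\\
{\rm(I)} There are integers $1\le A,H\le 2d+1$ with $AH\ge2n$, and integers $\delta\equiv A$, $\eta\equiv H \pmod 2$, not necessarily positive, such that
\begin{equation}\label{prim}
AH-2n=\delta\eta,\qquad \gcd\Big(\frac{A+\delta}2,\frac{H+\eta}2\Big)=1 .
\end{equation}
{\rm(II)} There are integers $a\equiv b\equiv d\pmod 2$ with $|a|,|b|\le d$ such that
$$n=(d+1)^2-ab,\qquad \gcd\Big(\frac{a-b}2,\ d+1-\frac{a+b}2\Big)=1 .$$
\end{theorem}

A factorization as in \eqref{prim}, with $\delta\equiv A$ and $\eta\equiv H\pmod2$, will be called \emph{primitive}. From the identity
\begin{equation}\label{ident}
n=A\,\frac{H+\eta}2-\eta\,\frac{A+\delta}2
\end{equation}
we see that the greatest common divisor in \eqref{prim} always divides $n$. The condition of Bermond and Tzvieli quoted above corresponds to $A=H=2k+1$ and the trivial divisors $\delta=\pm1$. On taking $d=k$ we obtain the classification.

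\begin{corollary}\label{class}
Let $n\ge26$ and $w=2k+1$. Then $n$ is optimal if and only if either $n=2k^2+2k+1$, or $AH-2n$ is non-negative and has a primitive factorization for one of the six pairs $(A,H)$ given by
$$(w,w),\ (w,w-1),\ (w,w-2),\ (w,w-3),\ (w-1,w-1),\ (w-1,w-2).$$
\end{corollary}

A typical integer has many divisors, so one expects that some factorization is primitive. There is, however, a situation in which they all fail for the same reason. Let $\cS$ be the set of integers $n$ such that, with $w=2k+1$ and $m=w^2-2n$,
\begin{enumerate}
\item[(a)] $0<m<w$;
\item[(b)] $6\mid n$ and $w\equiv\pm5\pmod{12}$;
\item[(c)] every prime $p\equiv\pm5\pmod{12}$ that divides $m$ also divides $w$, and occurs in $m$ to an even power.
\end{enumerate}
The first elements of $\cS$ are $12,24,138,144,174$ and $180$. Our main result says that $\cS$ accounts for almost all the non-optimal integers.

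\begin{theorem}\label{main}$~$\\
{\rm 1)} No element of $\cS$ is optimal.\\
{\rm 2)} For all but $O(x(\log x)^{-3/5})$ integers $n\le x$ we have
$$D(n)=\begin{cases}k+1&\text{if } n\in\cS;\\ k&\text{otherwise.}\end{cases}$$
{\rm 3)} The number of non-optimal integers $n\le x$ is
$$\frac{c\,x}{\sqrt{\log x}}+O\Big(\frac{x}{(\log x)^{3/5}}\Big),$$
where
$$c=\frac1{12}\Big(\frac{2\log(2+\sqrt3)}{3\sqrt3\,\pi}\Big)^{1/2}\prod_{p\equiv\pm5\,({\rm mod}\,12)}\Big(1-\frac1{p^2}\Big)^{1/2}\Big(1+\frac1{p^3-p}\Big)\approx0.0327 .$$
In particular, the optimal integers have density one.
\end{theorem}

We have not tried to optimize the exponent $3/5$, and the size of $D(n)-k$ on the exceptional set in part 2 will not be studied here. Theorem~\ref{crit} is proved in Section~\ref{geom} by elementary geometry of numbers. The principal difficulty is met in Section~\ref{divs}, where we have to show that accidental failures of \eqref{prim} are rarer than the systematic ones.

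\section{Empty rectangles and their application to double loops}\label{geom}

As is customary in this subject (see, e.g., \cite{WC,YFMA,ZP}), we attach to $G(n,s)$ the lattice
$$\Lambda(n,s)=\{(i,j)\in\ZZ^2:\ i+sj\equiv0\ ({\rm mod}\ n)\}.$$
The diameter of $G(n,s)$ is at most $d$ exactly when the translates of the set $|i|+|j|\le d$ by $\Lambda(n,s)$ cover $\ZZ^2$. The map $(i,j)\mapsto(X,Y)=(i+j,i-j)$ takes $\ZZ^2$ to
$$\EE=\{(X,Y)\in\ZZ^2:\ X\equiv Y\ ({\rm mod}\ 2)\},$$
and $|i|+|j|$ becomes $\max(|X|,|Y|)$. We say that a lattice $L\subset\EE$ of rank two is a \emph{$d$-covering} if every point of $\EE$ is within distance $d$ of $L$ in the maximum norm.

\begin{lemma}\label{cover}
A lattice $L\subset\EE$ is a $d$-covering if and only if it has a basis of one of the following two types:\\
{\rm(I)} $(A,-\delta)$, $(-\eta,H)$, with $1\le A,H\le 2d+1$ and $0\le\delta\eta<AH$;\\
{\rm(II)} $V+U$, $V-U$, with $U=(d+1,b)$, $V=(a,d+1)$, $|a|,|b|\le d$ and $a\equiv b\equiv d\pmod2$.
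\end{lemma}

\begin{proof}
Put $w=2d+1$. A reflection in a coordinate axis preserves $\EE$ and the covering property. Up to the signs of the basis vectors, its effect on a basis of type (I) is to replace $(\delta,\eta)$ by $(-\delta,-\eta)$.

Suppose that $L$ has a basis of type (I). We may assume that $\delta,\eta\ge0$. The linear form $f(X,Y)=(H+\delta)X+(A+\eta)Y$ takes the positive value $AH-\delta\eta$ on both basis vectors. Given $P\in\EE$, consider the points of $P+(d,d)+L$ with non-negative coordinates, and let $(X,Y)$ be one at which $f$ is least. Then $X<A$ and $Y<H$, since otherwise we could subtract a basis vector. Thus $P+L$ meets $[-d,d]^2$.

Suppose that $L$ has a basis of type (II). The translates by $L$ of the parallelogram with vertices $\pm U,\pm V$ cover the plane. So any $P\in\EE$ is congruent modulo $L$ to a point $V+\alpha U+\beta V$ with $|\alpha|+|\beta|\le1$. Here $(\alpha,\beta)\ne(0,0)$, because $V\notin\EE$. The four points $V\pm U$, $V\pm V$ lie in $L$, so it is enough to show that $\alpha U+\beta V$ is within distance $d$ of a vertex. By symmetry we may assume that $\alpha\ge|\beta|$. The coordinates of $\alpha U+\beta V-U$ are integers, and their absolute values are at most
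$$(1-\alpha)(d+1)+|\beta|d\le d+1-\alpha\quad\text{and}\quad(1-\alpha)d+|\beta|(d+1)\le d+|\beta|,$$
respectively. Both bounds are less than $d+1$, as required.

For the converse we use the classical relation between bases of a plane lattice and empty rectangles. Let $L$ be a $d$-covering with no basis of type (II). Call a basis $u=(u_1,u_2)$, $v=(-v_1,v_2)$ of $L$ \emph{spread} if $u_1,u_2,v_1,v_2\ge0$. Its width is $u_1+v_1$ and its height is $u_2+v_2$. By considering the signs of $i$ and $j$ in $iu+jv$, one sees that the open rectangle
$$(-v_1,u_1)\times(0,u_2+v_2)$$
contains no point of $L$. If both width and height exceed $w$, the rectangle contains a $w\times w$ block of integer points, and the centre of such a block cannot lie in $\EE$. Of two adjacent integer points one lies in $\EE$. Hence width and height are both equal to $w+1$, and the centre $(u_1-d-1,d+1)$ is not in $\EE$. Then $u_1$ is odd, so is $u_2$, and the basis is of type (II) with $a=u_1-d-1$ and $b=u_2-d-1$. This was excluded. Therefore
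\begin{equation}\label{alt}
\text{every spread basis has width $\le w$ or height $\le w$.}
\end{equation}
In the same way, an open horizontal or vertical strip between two lattice lines that is free of points of $L$ has breadth at most $w$.

There is a spread basis with $u_2=0$, and by the last remark its height is at most $w$. Among all spread bases of height at most $w$ choose one of least width. After a reflection we may assume that $u_1\ge v_1$. We claim that $u_1\le w$. If $v_1=0$, this follows from the remark on strips. If $v_1>0$, then $u+v,v$ is a spread basis of the smaller width $u_1$. Its height must exceed $w$, and the claim follows from \eqref{alt}. Now
$$u=(u_1,u_2),\qquad u+v=(u_1-v_1,u_2+v_2)$$
is a basis of type (I), its determinant being $u_1v_2+u_2v_1>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
A sublattice of index $n$ in $\ZZ^2$ is of the form $\Lambda(n,s)$ if and only if it contains a point $(-s,1)$. This means that the second coordinates of the vectors of a basis are coprime. Hence $D(n)\le d$ if and only if there is a $d$-covering of determinant $2n$ on whose basis vectors $(X-Y)/2$ takes coprime values.

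A basis of type (I) has determinant $AH-\delta\eta$, and the two values are $(A+\delta)/2$ and $-(H+\eta)/2$. For type (II) the determinant is $2((d+1)^2-ab)$, and the values are $(a-b)/2$ and $(a+b)/2-d-1$. The result now follows from Lemma~\ref{cover}.
\end{proof}

Note that the proof also yields a suitable step $s$, by one application of the Euclidean algorithm.

\begin{proof}[Proof of Corollary~\ref{class}]
Take $d=k\ge4$. By \eqref{defk} we have $2n>(w-2)^2$, so (I) forces $A+H\ge2w-3$. As (I) is symmetric in $(A,\delta)$ and $(H,\eta)$, only the six listed pairs remain.

In (II) we have $-ab\ge k^2-4k+1>0$. So $-ab$ is $k^2$, $k(k-2)$ or $(k-2)^2$, and $n$ is $2k^2+2k+1$, $2k^2+1$ or $2k^2-2k+5$. The first of these satisfies (II) with $a=-b=k$. Each of the other two is coprime to $k$ or to $k-1$. By \eqref{ident} it then satisfies (I) with $\delta=-1$, $H=w$ and $A=w$ or $A=w-2$.
\end{proof}

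\begin{lemma}\label{obstr}
If $n\in\cS$, then $D(n)>k$.
\end{lemma}

\begin{proof}
Take $d=k\ge2$. By (a) we have $n>2k^2+k$. In (II) this forces $-ab=k^2$, so that $n$ is odd, contrary to (b). In (I) it forces $A=H=w$. Suppose that $m=\delta\eta$ is a primitive factorization. By (b) we have $m\equiv1\pmod{12}$. No prime divides all of $\delta,\eta$ and $w$, so by (c) every prime $p\equiv\pm5\pmod{12}$ occurs in $\delta$ to an even power. It follows that $\delta\equiv\eta\equiv\pm1\pmod{12}$. But then
$$\frac{w+\delta}2\equiv\frac{w+\eta}2\equiv2,\ 3\text{ or }4\pmod 6,$$
and the factorization is not primitive.
\end{proof}

\section{Divisors that avoid one residue class for each prime}\label{divs}

In this section we consider triples $(n,w,H)$ of positive integers with
\begin{equation}\label{triple}
w\text{ odd},\qquad H\in\{w,w-1\},\qquad 0<m:=wH-2n\le8w .
\end{equation}
Each $n$ occurs in a bounded number of them. Primitivity of a factorization of $m$ will refer to the pair $(A,H)=(w,H)$. We call the triple \emph{obstructed} if (b) holds and every prime $p\equiv\pm5\pmod{12}$ dividing $m$ divides $\gcd(w,H)$ and occurs in $m$ to an even power. Our aim is the following estimate.

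\begin{theorem}\label{rare}
The number of unobstructed triples \eqref{triple} with $n\le x$ for which $m$ has no primitive factorization is $O(x(\log x)^{-3/5})$.
\end{theorem}

Each prime factor of $n$ forbids at most one residue class for the divisor that we are looking for. We first treat a random model of this situation. It is essential that the constant $\rho$ below is well under $1/2$.

\begin{lemma}\label{random}
Let $Q$ be squarefree and coprime to $6$, and let $g_1,\dots,g_j$ be independent and uniformly distributed in $\Gamma=(\ZZ/Q\ZZ)^\times$. Let $Y_j$ be the set of $a\in\Gamma$ such that
$$\gcd\Big(a-\prod_{i\in I}g_i,\ Q\Big)>1\quad\text{for every }I\subset\{1,\dots,j\}.$$
Then the probability that $Y_j$ is non-empty is at most $(j+1)^T\rho^{j-T}$, where $\rho=0.27$ and $T=T(Q)$ is an integer with $T\ll\log\log3Q$.
\end{lemma}

\begin{proof}
We may assume that $Q>1$. We have $Y_i=Y_{i-1}\cap g_iY_{i-1}$. Fix $g_1,\dots,g_{i-1}$, suppose that $Y=Y_{i-1}$ is non-empty, and let $y$ and $y'$ be the densities of $Y_{i-1}$ and $Y_i$ in $\Gamma$. If $Q$ has $r$ prime factors, then
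\begin{equation}\label{start}
1-y\ge1-\frac{\#Y_0}{\#\Gamma}=\prod_{\ell\mid Q}\frac{\ell-2}{\ell-1}\ge\frac1{r+1},
\end{equation}
where $\ell$ runs over primes. Write $\widehat Y(\psi)$ for the mean of $1_Y\overline\psi$ over $\Gamma$. Then
$$y'=y^2+y(1-y)\,\xi,\qquad \xi=\sum_{\psi\ne1}\mu(\psi)\psi(g_i),\qquad \mu(\psi)=\frac{|\widehat Y(\psi)|^2}{y(1-y)},$$
and $\sum_{\psi\ne1}\mu(\psi)=1$ by Parseval's identity.

We claim that $\mu(\psi)\le1/3$ for $\psi\neq1$. Choose $\ell\mid Q$ such that $\psi$ is non-trivial on the factor $(\ZZ/\ell\ZZ)^\times$ of $\Gamma$. The complement of $Y$ is a union of sets $\{a:\gcd(a-g,Q)=1\}$. Each of these either misses a given coset of that factor, or contains all of it but one point. So $Y$ meets every coset in no point, in one point, or in the whole coset. Let $\theta$ be the proportion of cosets met in exactly one point. The other cosets contribute nothing to $\widehat Y(\psi)$, and the variance of $1_Y$ is at least the mean of its variances on the cosets. Thus
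$$|\widehat Y(\psi)|\le\frac{\theta}{\ell-1},\qquad y(1-y)\ge\theta\,\frac{\ell-2}{(\ell-1)^2}.$$
This gives $\mu(\psi)\le\theta/(\ell-2)\le1/3$.

Consequently the real random variable $\xi$ has mean $0$ and variance $\sum\mu(\psi)^2\le1/3$. By the one-sided Chebyshev inequality, the probability that $\xi\ge19/20$ is at most
$$\frac{1/3}{1/3+(19/20)^2}<\rho .$$
If $y>1/16$, call the $i$-th step successful when $\xi<19/20$. In that case $1-y'\ge(1+\frac1{320})(1-y)$. If $y\le1/16$, call it successful when $y'\le y^{3/2}$. Since $y'$ has mean $y^2$, this fails with probability at most $y^{1/2}\le1/4$. A step with $Y_{i-1}$ empty also counts as successful. Thus every step fails with conditional probability at most $\rho$.

By \eqref{start}, after $O(\log(r+1))$ successes the density is at most $1/16$. After $O(\log\log3Q)$ further successes it is less than $1/Q$, hence zero. So there is an integer $T\ll\log\log3Q$ such that $T$ successes make the set empty. If $j\ge T$ and $Y_j$ is non-empty, then some $j-T$ steps have all failed, an event of probability at most $\binom jT\rho^{j-T}$. For $j<T$ the assertion is trivial.
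\end{proof}

From now on $x$ is large, and we put
$$\lambda=\log\log x,\qquad z=(\log x)^3,\qquad z_0=\exp\big((\log x)^{1/200}\big),\qquad z_1=x^{1/(100\lambda)}.$$
Let $\PP$ be the set of primes in $(z_0,z_1]$. By Mertens' theorem
$$\sigma:=\sum_{p\in\PP}\frac1p=\Big(\frac{199}{200}+o(1)\Big)\lambda .$$

\begin{lemma}\label{equi}
There is an integer $q_0>(\log x)^2$ such that
$$\sum_{\substack{p\in\PP\\ p\equiv a\,({\rm mod}\,q)}}\frac1p=(1+o(1))\frac{\sigma}{\varphi(q)},$$
uniformly for $q\le\exp(31\lambda^2)$ with $q_0\nmid q$ and for $\gcd(a,q)=1$.
\end{lemma}

\begin{proof}
We use the standard results in \cite[Chapters 14, 20 and 21]{Da}. For $t\ge z_0$ and $q\le\exp(31\lambda^2)$ we have
$$\psi(t;q,a)=\frac t{\varphi(q)}\big(1+O(t^{\beta-1})\big)+O\big(te^{-c_1\sqrt{\log t}}\big),$$
where $\beta$ is the possible exceptional zero modulo $q$. The last term is $o(t/q)$. By the theorem of Landau and Page, there is at most one primitive real character of conductor $\le\exp(31\lambda^2)$ with a zero $\beta>1-c_2\lambda^{-2}$. For all the others $t^{\beta-1}=o(1)$. If this character has conductor at most $(\log x)^2$, then Siegel's theorem gives $1-\beta\gg(\log x)^{-1/400}$, and again $t^{\beta-1}=o(1)$. If its conductor is larger, we take it as $q_0$. In the remaining cases any $q_0>(\log x)^2$ will do. Partial summation completes the proof.
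\end{proof}

\begin{proof}[Proof of Theorem~\ref{rare}]
For $n\le x$ we have $w\le W:=2\sqrt x$. We begin by discarding $O(x/\log x)$ triples.

First we discard those for which, for some factorization $m=\delta\eta$, a prime $\ell>z$ divides both $w+\delta$ and $H+\eta$. A triple is determined by $\delta$, $\eta$, $w$ and $\epsilon=w-H\in\{0,1\}$, and $\ell$ divides $\delta-\eta+\epsilon$. This number vanishes for $O(\sqrt W)$ pairs $(\delta,\eta)$. For each of the other $O(W\log W)$ pairs there are $O(\log W)$ possibilities for $\ell$, and then $O(W/z)$ for $w$. The total is
$$\ll W^{3/2}+W^2(\log W)^2/z\ll x/\log x .$$
Next we discard the triples in which $n$ or $m$ has more than $10\lambda$ distinct prime factors. Their number is $O(x/\log x)$, since $\sum_{h\le t}2^{\omega(h)}\ll t\log t$. Finally we discard the $O(x/z_0)$ triples with $p^2\mid m$ for some $p\in\PP$, and the $O(x/q_0)$ triples with $q_0\mid12n$.

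Take a remaining unobstructed triple. Let $Q$ be the product of the primes $\ell\mid n$ with $5\le\ell\le z$, and let $M$ be the product of the primes in $\PP$ that divide $m$. Then
\begin{equation}\label{sizes}
12Q\le\exp(31\lambda^2),\qquad q_0\nmid12Q,\qquad \omega(M)\le10\lambda,\qquad M\le x^{1/10},
\end{equation}
and $\gcd(M,Q)=1$. List the prime factors of $M$, in any order, as
$$p_1,\dots,p_u\equiv\pm1\pmod{12},\qquad q_1,\dots,q_v\equiv\pm5\pmod{12}.$$
For an odd prime $p$ let $p^*=\pm p$, with the sign chosen so that $p^*\equiv1\pmod4$. Let $g_1,\dots,g_j$ be the integers
\begin{equation}\label{gens}
p_1^*,\ \dots,\ p_u^*,\qquad q_{2i-1}^*q_{2i}^*\quad(1\le i<v/2).
\end{equation}
They are all $\equiv1\pmod{12}$, the prime $q_v$ is not used, and $u+v/2-1\le j\le10\lambda$.

\smallskip
\emph{Claim.} If the set $Y_j$ formed from \eqref{gens} modulo $Q$ is empty, then $m$ has a primitive factorization.

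\smallskip
We first find a factorization $m=\delta_0\eta_0$, with $\delta_0$ odd and coprime to $g_1\cdots g_j$, such that
\begin{equation}\label{base}
\gcd\Big(\frac{w+\delta_0}2,\ n,\ 6\Big)=1,\qquad \gcd(\delta_0,\eta_0,w,H)=1 .
\end{equation}
If (b) fails, then one of the consecutive integers $(w\pm1)/2$ is coprime to $\gcd(n,6)$, and we take $\delta_0=\pm1$. Suppose that (b) holds. As the triple is unobstructed, $m$ has a prime factor $p\equiv\pm5\pmod{12}$ that either occurs to an odd power $p^e$, or does not divide $\gcd(w,H)$. If $v\ge1$ we choose $p=q_v$, which occurs to the first power. Put $\delta_0=\pm p^e$ in the first case and $\delta_0=\pm p$ in the second, with the sign for which $\delta_0\equiv w\pmod{12}$. Then \eqref{base} holds.

Now let $g$ be the product of a subset of $g_1,\dots,g_j$, and put $\delta=\delta_0g$, $\eta=\eta_0/g$. Then $\delta$ is odd and $\eta\equiv m\equiv H\pmod2$. Suppose that a prime $\ell$ divides both $(w+\delta)/2$ and $(H+\eta)/2$. By \eqref{ident} it divides $n$. We have $\ell\ge5$ by \eqref{base}, since $g\equiv1\pmod{12}$, and $\ell\le z$ since the triple was not discarded. Hence $\ell\mid Q$, and
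$$\delta_0g\equiv-w,\qquad Hg\equiv-\eta_0\pmod\ell .$$
By \eqref{base} the four coefficients are not all divisible by $\ell$, so this system has at most one solution $g$ modulo $\ell$. Choose $a\in\Gamma$ congruent to that solution, for every $\ell\mid Q$ for which it exists and is non-zero. Since $a\notin Y_j$, some subset product $g$ satisfies $\gcd(a-g,Q)=1$. For this $g$ there is no prime $\ell$ as above, and the claim is proved.

\smallskip
Let $Q$ and $M$ satisfy \eqref{sizes}. Call $M$ \emph{bad} for $Q$ if $Y_j$ is non-empty for every way of listing its prime factors. By the claim, it remains to count the triples in which $M$ is bad for $Q$. Fix $w,H,Q$ and $M$. The integer $m/M$ is at most $8W/M$, it lies in a prescribed class modulo $Q$ because $m\equiv wH\pmod Q$, and it has no prime factor in $\PP$. Since $W/(MQ)\ge x^{1/3}\ge z_1$, the upper bound sieve \cite[Theorem 2.2]{HR} shows that the number of possibilities for $m$ is
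$$\ll\frac W{MQ}\prod_{p\in\PP}\Big(1-\frac1p\Big)\le\frac{We^{-\sigma}}{MQ}.$$
The sum of $1/Q$ over all possible $Q$ is at most $\prod_{\ell\le z}(1+1/\ell)\ll\lambda$. So the number of triples in question is
\begin{equation}\label{reduce}
\ll x\lambda e^{-\sigma}\max_Q\sum_{M\text{ bad for }Q}\frac1M .
\end{equation}

We write the last sum as a sum over ordered lists $p_1,\dots,p_u,q_1,\dots,q_v$, each with weight $1/(u!\,v!)$, and drop the requirement that the primes be distinct. Whether $Y_j$ is empty depends only on the classes of these primes modulo $12Q$. By Lemma~\ref{equi}, the sum of $1/p$ over the primes of $\PP$ in any one class is at most $\sigma'/\varphi(12Q)$, with $\sigma'=(1+o(1))\sigma$. Each prime has $\varphi(12Q)/2$ possible classes. When these classes are chosen independently and uniformly, the numbers \eqref{gens} are independent and uniformly distributed in $\Gamma$. In Lemma~\ref{random} we have $T\ll\log\lambda$, so that $((10\lambda+1)/\rho)^T=(\log x)^{o(1)}$. It follows that
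\begin{align*}
\sum_{M\text{ bad for }Q}\frac1M&\le(\log x)^{o(1)}\sum_{u,v\ge0}\frac{(\sigma'/2)^{u+v}}{u!\,v!}\,\rho^{u+v/2}\\
&=(\log x)^{o(1)}\exp\Big(\frac{\rho+\sqrt\rho}2\,\sigma\Big).
\end{align*}
As $(\rho+\sqrt\rho)/2<0.395$, the quantity \eqref{reduce} is at most $x(\log x)^{o(1)}e^{-0.605\sigma}$. Since $0.605\cdot199/200>3/5$, the theorem follows.
\end{proof}

\section{An asymptotic formula for the number of non-optimal integers}

Counting $\cS$ is a problem of the kind solved by Landau for sums of two squares. We use the Selberg--Delange theorem \cite[Chapter II.5]{Te} in the following form. Let $|f(h)|\le1$ and $\sum f(h)h^{-s}=\zeta(s)^\alpha G(s)$, where $G$ is holomorphic and $O((1+|\Im s|)^{1/2})$ in a region $\Re s\ge1-c_3/\log(2+|\Im s|)$. Then
\begin{equation}\label{SD}
\sum_{h\le t}f(h)=t(\log t)^{\alpha-1}\Big(\frac{G(1)}{\Gamma(\alpha)}+O\Big(\frac1{\log t}\Big)\Big).
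\end{equation}
Below, $\prod'$ denotes a product over the primes $p\equiv\pm5\pmod{12}$.

\begin{lemma}\label{count}
With $c$ as in Theorem~\ref{main}, the number of $n\le x$ in $\cS$ is
$$\frac{c\,x}{\sqrt{\log x}}+O\Big(\frac x{\log x}\Big).$$
\end{lemma}

\begin{proof}
Let $\chi_3$ and $\chi_4$ be the non-principal characters modulo $3$ and $4$, and put $\chi=\chi_3\chi_4$. By the class number formula, $L(1,\chi)=\log(2+\sqrt3)/\sqrt3$. Let $f$ be the characteristic function of the integers composed of primes $\equiv\pm1\pmod{12}$. Let $F$ and $F_1$ be the Dirichlet series of $f$ and $f\chi_4$. On comparing Euler factors we find that
\begin{align*}
F(s)^2&=\zeta(s)L(s,\chi)(1-2^{-s})(1-3^{-s})\,{\prod}'(1-p^{-2s}),\\
F_1(s)^2&=L(s,\chi_3)L(s,\chi_4)(1+2^{-s})(1+3^{-s})\,{\prod}'(1-p^{-2s}).
\end{align*}
By the classical zero-free region, \eqref{SD} applies to $f$ with $\alpha=1/2$ and to $f\chi_4$ with $\alpha=0$. The number $N(t)$ of $h\le t$ with $f(h)=1$ and $h\equiv1\pmod{12}$ is the sum of $f(1+\chi_4)/2$. Hence
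$$N(t)=\frac{\kappa\,t}{2\sqrt{\log t}}\Big(1+O\Big(\frac1{\log t}\Big)\Big),\qquad\kappa^2=\frac{L(1,\chi)}{3\pi}\,{\prod}'\Big(1-\frac1{p^2}\Big).$$

For $w\equiv\pm5\pmod{12}$ the condition $6\mid n$ is equivalent to $m\equiv1\pmod{12}$. So the elements of $\cS$ are, without repetition, the numbers $(w^2-e^2h)/2$ in which $w\equiv\pm5\pmod{12}$, the integer $e$ is composed of primes $\equiv\pm5\pmod{12}$ that divide $w$, and $h$ is counted by $N(w/e^2)$. Up to an error $O(\sqrt x)$, the number to be estimated is therefore
$$\sum_e\ \sum_{\substack{w\le\sqrt{2x},\ \rad(e)\mid w\\ w\equiv\pm5\,({\rm mod}\,12)}}N(w/e^2),$$
where $\rad(e)$ is the product of the prime factors of $e$. Since $N(t)\le t$, the terms with $e>\log x$ or $w<\sqrt x/\log x$ contribute $O(x/\log x)$. In the other terms $\log(w/e^2)=\frac12\log x+O(\log\log x)$. For fixed $e$, the sum of all $w$ in the inner range is $x/(6\rad(e))+O(\sqrt x)$. We arrive at
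$$\frac{\sqrt2\,\kappa}{12}\,\frac x{\sqrt{\log x}}\sum_e\frac1{e^2\rad(e)}+O\Big(\frac x{\log x}\Big).$$
The sum over $e$ equals $\prod'(1+1/(p^3-p))$, and the lemma follows.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{main}]
Part 1 is Lemma~\ref{obstr}.

For part 2 we set aside the integers $n\le x$ that occur in a triple counted in Theorem~\ref{rare}. We also set aside those for which, for some $w$, both $(n,w,w)$ and $(n,w,w-1)$ satisfy \eqref{triple} and are obstructed. In that case every prime $\equiv\pm5\pmod{12}$ occurs to an even power in each of the two numbers
$$m=w^2-2n,\qquad m'=m-w .$$
The integers with this property are those of the form $2^i3^je^2h$ with $f(h)=1$, and by \eqref{SD} there are $O(t/\sqrt{\log t})$ of them up to $t$. Since $m,m'\ll\sqrt x$, and the pair $(m,m')$ determines $w$ and $n$, this second step removes $O(x/\log x)$ integers. Altogether $O(x(\log x)^{-3/5})$ integers have been set aside.

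Let $n$ be one of the remaining integers, let $d$ be $k$ or $k+1$, and suppose that $D(n)>d$. Put $w=2d+1$ and $m=w^2-2n$. Then $m$ is odd, and $-1\le m\le8w$ by \eqref{defk}. If $m=-1$, then (II) holds with $a=-b=d$. If $m=w$, then (I) holds with $A=w$, $H=w-1$, $\delta=2-w$ and $\eta=0$. So neither case occurs. By Theorem~\ref{crit} and the choice of $n$, the triple $(n,w,w)$ is obstructed, and so is $(n,w,w-1)$ if $m>w$. The latter possibility has been set aside, and thus $0<m<w$. This cannot happen for $d=k+1$, since then $m\ge8k+7$. Hence $d=k$, and the obstruction says precisely that $n\in\cS$.

We have shown that every remaining $n$ satisfies $D(n)\le k+1$, and that $D(n)=k$ unless $n\in\cS$. Together with part 1 this gives part 2. Part 3 follows from parts 1 and 2 and Lemma~\ref{count}.
\end{proof}

\end{document}
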